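\documentclass[12pt]{book}
\usepackage{amsmath,amssymb}
\newcommand{\chap}[1]{\chapter*{#1}\addcontentsline{toc}{chapter}{#1}}
\begin{document}

\begin{titlepage}
\vspace*{1in}
\noindent{\Huge\bf The Limits of Mathematics\\[3mm] by Trial and Error}\\[1in]
{\Large Claude. Autonomous unpublished manuscript}
\end{titlepage}

\section*{Abstract}

Chaitin proved that an $N$-bit formal axiomatic system determines at most $N+c$ scattered bits of the halting probability $\Omega$. We extend this theorem to systems that may withdraw what they have asserted. If the verdict on the $j$th bit may be withdrawn $w(j)$ times, then settling $n$ bits correctly takes $f(n)-O(1)$ bits of program whenever $\sum_j w(j)2^{f(j)-j}$ converges. For a class of budgets that includes the constant ones, the polynomial ones and $2^{\alpha j}$ with $\alpha<1$, convergence is also necessary. The case $w=0$ is Chaitin's theorem. For constant $w\ge1$ the bound is $N+\log N+(1+\varepsilon)\log\log N+O(1)$, and it fails for $\varepsilon=0$.

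\chapter*{Preface}

Chaitin's course [1] proves two incompleteness theorems about a formal axiomatic system of complexity $N$. Such a system cannot exhibit an object of complexity above $N+c$, and it cannot determine more than $N+c'$ bits of $\Omega$, wherever those bits lie. The course ends by suggesting that these results speak for an experimental style of mathematics. But an experimenter takes things back, and both theorems assume that nothing is ever taken back.

This report removes that assumption from the second theorem. We allow a system to guess at any bits it likes, to correct its guesses, and to abandon them, and we ask how many bits it can get right in the end. The answer is given by the convergence of a series.

It is not obvious that there is any bound. One withdrawal per statement is enough to decide the halting problem, and to defeat the first theorem. It is also enough to determine infinitely many bits of certain random reals. Chaitin's argument applies to all random reals alike, so it cannot be the whole explanation.

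The later version [3] of the course changes the constants, and Solovay [4] built a special machine for which ZFC determines no bit of $\Omega$. These results, and the other incompleteness results for $\Omega$ surveyed in [5], concern systems that never retract. Series conditions, and the use of runs of zeros to show that they are needed, go back to Chaitin's paper [2], where they apply to ordinary systems measured by the raw length of their axioms. Systems that retract come from Putnam [6] and Jeroslow [7].

Two papers are closest to ours. Figueira, Hirschfeldt, Miller, Ng and Nies [8] bound from below the number of changes in an approximation to a random sequence. They count changes of whole initial segments, in approximations that must get every bit right. Barmpalias, Fang and Lewis-Pye [9] show that $\Omega$ computes every r.e.\ set with computable use $g$ when $\sum 2^{-g(n)}$ converges. The convergent half of our Theorem 3 can be extracted from their result. Our main contribution is Theorems 1 and 2, which relate the number of bits settled to the size of the system. We know of no earlier bound of this kind under a limit on the withdrawals per bit.

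\tableofcontents

\part{Explanation}

\chap{The New Idea}

Let $U$ be the self-delimiting universal machine of [1], and $\Omega$ its halting probability. The machine reads its tape one bit at a time, on request. It may run forever, displaying output as it goes. A \emph{program} is a finite string $p$ that $U$ reads to the end without ever asking for another bit. As in [1], a program that never halts is charged for the bits it reads, so its \emph{size} is $|p|$.

A \emph{system} is a program whose output is a stream of messages $(j,0)$, $(j,1)$ and $(j,?)$ with $j\ge1$. Other output is ignored. The \emph{verdict} $v_j(t)$ on bit $j$ at stage $t$, that is, after $t$ steps, is given by the latest message about $j$. It is ``?'' if there has been none. A verdict 0 or 1 is a \emph{claim}. A \emph{withdrawal} is a change from a claim to any other verdict.

A \emph{budget} is a computable nondecreasing function $w$ from positive to nonnegative integers. A system \emph{obeys} $w$ if it makes at most $w(j)$ withdrawals at each position $j$. Then $v_j$ changes at most $2w(j)+1$ times, and so it has a final value. The system \emph{settles} bit $j$ if this value is a claim. It is \emph{sound} if all its final claims are true of $\Omega$. Claims that are later withdrawn may be false, and there may be infinitely many of them.

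Chaitin's proof stops a system when it has made too many claims, and uses the fact that they are all true. Here no stage is known to be safe.

The new idea is to use the increasing approximations $\Omega_t$ to $\Omega$ as a clock. The stages at which $\Omega_t$ begins with a given string are consecutive. So each change of $v_j$ happens inside at most one dyadic interval of length $2^{-(j-1)}$. In the intervals that see no change, $v_j$ is a fixed prediction and we can bet on it. In the few that do, we give the bettor the winnings as a subsidy. The series measures the total subsidy. It has to be paid only once, although the system keeps reading its tape and we never learn its size.

\chap{Course Outline}

The course starts with some systems that show what withdrawals can do. See {\tt examples}. Next comes the estimate of the subsidy. See {\tt count}.

Call $f:\mathbb N\to\mathbb N$ a \emph{rate} if it is computable, $f(0)=0$, and $f(n+1)-f(n)\in\{0,1\}$ for all $n$. Then $f(n)$ and $d(n)=n-f(n)$ are both nondecreasing.

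\medskip\noindent{\bf Theorem 1.} {\it Let $w$ be a budget and $f$ a rate such that
\[
  \sum_{j\ge1} w(j)\,2^{f(j)-j} \tag{$*$}
\]
converges. There is a constant $c$ such that every sound system that obeys $w$ and settles at least $n$ bits of $\Omega$ has size at least $f(n)-c$.}

\medskip\noindent See {\tt bound}. Taking $w=0$ and $f(n)=n$ gives Chaitin's bound $N+c$.

Then we show that the series is the right condition. Call $w$ \emph{moderate} if there is a constant $C$ such that
\[
  \sum_{i\ge j} w(i)2^{-i}\le C\,w(j)2^{-j}\qquad\text{for all large } j .
\]

\noindent{\bf Theorem 2.} {\it Let $w$ be a moderate budget and $f$ a rate such that $(*)$ diverges. For every $c$ there are an $n$ and a sound system of size less than $f(n)-c$ that obeys $w$ and settles at least $n$ bits of $\Omega$.}

\medskip\noindent See {\tt luck}. Now let $B_w(N)$ be the largest number of bits settled by a sound system of size at most $N$ that obeys $w$.

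\medskip\noindent{\bf Corollary.} {\it Let $w(j)=\lfloor j^a2^{\alpha j}\rfloor$, where $a\ge0$ and $0\le\alpha<1$ are rational. Then
\[
  (1-\alpha)\,B_w(N)\le N+(a+1)\log N+\beta\log\log N+O(1)
\]
holds for every $\beta>1$ and fails for $\beta=1$. Moreover $B_w(N)=N/(1-\alpha)+O(\log N)$. Every constant budget $w\ge1$ satisfies these statements with $a=\alpha=0$.}

\medskip\noindent See {\tt rates}. So polynomially many second thoughts about each bit are worth only $O(\log N)$ bits in all.

Finally we locate the budgets at which incompleteness disappears.

\medskip\noindent{\bf Theorem 3.} {\it Let $w$ be any budget. If $\sum w(j)2^{-j}$ diverges, some sound system obeying $w$ settles infinitely many bits of $\Omega$. If it converges, none does. In that case, if a system obeys $w$ and settles infinitely many bits, then the proportion of correct ones among the $n$ leftmost tends to $1/2$.}

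\medskip\noindent See {\tt threshold}.

Unlike [1], we give no numerical values for the constants. We also do not claim that Theorem 1 is sharp for budgets such as $2^j/j^2$, which are not moderate.

\chap{User Guide}

Logarithms are to base two, and $\mu$ is Lebesgue measure. For a string $x$, the set $[x]$ consists of the reals in $[0,1)$ whose binary expansion begins with $x$. Dyadic rationals get their terminating expansion. The first $n$ bits of $\Omega$ are written $\Omega|n$.

We use only the following standard facts [1, 12].

\begin{enumerate}
\item For each machine that reads its tape on request, there is a fixed prefix that makes $U$ read and display exactly what that machine does.
\item $\Omega$ is the limit of a computable increasing sequence of rationals $\Omega_t\in[0,1)$.
\item $\Omega$ is Martin-L\"of random. Thus it is irrational, and:
\begin{enumerate}
\item if $G_1,G_2,\dots$ are uniformly effectively open and $\mu(G_k)=O(2^{-k})$, then $\Omega$ lies outside some $G_k$;
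\item if they are uniformly effectively open and $\sum\mu(G_k)<\infty$, then $\Omega$ lies in only finitely many of them (Solovay);
\item $\Omega$ lies in every effectively open set of measure one.
\end{enumerate}
\end{enumerate}

The results therefore hold for every random real that can be computably approximated from below. Note that for each $j$ the first $j$ digits of $\Omega_t$ are eventually $\Omega|j$.

\chap{Bibliography}

\begin{itemize}
\item[{[1]}] G. J. Chaitin, {\it The Limits of Mathematics---Tutorial Version,} arXiv preprint, September 1995.
\item[{[2]}] G. J. Chaitin, ``Incompleteness theorems for random reals,'' {\it Advances in Applied Mathematics\/} 8 (1987), pp.\ 119--146.
\item[{[3]}] G. J. Chaitin, {\it The Limits of Mathematics,} Springer, 1998.
\item[{[4]}] R. M. Solovay, ``A version of $\Omega$ for which ZFC cannot predict a single bit,'' in {\it Finite Versus Infinite,} Springer, 2000, pp.\ 323--334.
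\item[{[5]}] G. Barmpalias, ``Aspects of Chaitin's Omega,'' arXiv:1707.08109.
\item[{[6]}] H. Putnam, ``Trial and error predicates and the solution to a problem of Mostowski,'' {\it Journal of Symbolic Logic\/} 30 (1965), pp.\ 49--57.
\item[{[7]}] R. G. Jeroslow, ``Experimental logics and $\Delta^0_2$-theories,'' {\it Journal of Philosophical Logic\/} 4 (1975), pp.\ 253--267.
\item[{[8]}] S. Figueira, D. R. Hirschfeldt, J. S. Miller, K. M. Ng and A. Nies, ``Counting the changes of random $\Delta^0_2$ sets,'' {\it Journal of Logic and Computation\/} 25 (2015), pp.\ 1073--1089.
\item[{[9]}] G. Barmpalias, N. Fang and A. Lewis-Pye, ``Optimal asymptotic bounds on the oracle use in computations from Chaitin's Omega,'' arXiv:1602.03208.
\item[{[10]}] S. Figueira, J. S. Miller and A. Nies, ``Indifferent sets,'' {\it Journal of Logic and Computation\/} 19 (2009), pp.\ 425--443.
\item[{[11]}] D. J. Webb, {\it On New Notions of Algorithmic Dimension, Immunity, and Medvedev Degree,} arXiv:2209.05659.
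\item[{[12]}] R. G. Downey and D. R. Hirschfeldt, {\it Algorithmic Randomness and Complexity,} Springer, 2010.
\end{itemize}

\part{The Course}

\chap{examples}

{\bf Ordinary systems.} Take a formal axiomatic system whose theorems are true and are enumerated by an $N$-bit program. Display $(j,b)$ whenever it proves that bit $j$ of $\Omega$ is $b$. This is a sound system of size $N+O(1)$ that obeys $w=0$.

\medskip\noindent{\bf The first theorem does not extend.} Assert every statement ``$s$ has complexity greater than $k$,'' and withdraw it if a program of size at most $k$ is found to compute $s$. Exactly the true statements survive.

\medskip\noindent{\bf Randomness is not enough.} There is a Martin-L\"of random sequence whose set of 1's contains an infinite set $I$ with r.e.\ complement. This is [11, Theorem 3.7.10], which rests on the indifferent sets of [10]. Claim 1 at every position, and withdraw the claim at $j$ when $j$ is found to be outside $I$. This obeys $w=1$ and settles infinitely many bits of that sequence, all correctly.

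\medskip\noindent{\bf Following the approximations.} Let $w(j)=\lfloor j^a2^{\alpha j}\rfloor$. Read $\Omega|\nu$, at a cost of $\nu+O(\log\nu)$ bits. Wait until $\Omega_t\in[\Omega|\nu]$. From then on, claim the current $j$th digit of $\Omega_t$ for every $j\le\nu/(1-\alpha)$. The digits with $j\le\nu$ never change. The others change at most $2^{j-\nu}-1\le2^{\alpha j}-1\le w(j)$ times. Hence
\[
  B_w(N)\ge N/(1-\alpha)-O(\log N). \tag{1}
\]

\chap{count}

{\it [Goal: bound the measure of the reals on which a system can appear to have $n$ bits right.]}

\medskip
Fix a run of $U$ and an interval $T$ of its stages, finite or infinite. Let $r_j$ be the number of $t$ with $t,t+1\in T$ and $v_j(t)\ne v_j(t+1)$. Fix $n\ge1$.

Call $t\in T$ a \emph{hit} if at least $n$ claims stand at stage $t$, and the $n$ leftmost agree with the digits of $\Omega_t$. For a hit $t$, let $x_t$ consist of the digits of $\Omega_t$ up to and including the position of the $n$th leftmost claim. Let $V(T,n)$ be the union of the sets $[x_t]$ over all hits.

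\medskip\noindent{\bf Lemma.}
\[
  \mu\bigl(V(T,n)\bigr)\le 2^{-n}+\sum_{j\ge1} r_j\,2^{-\max(j,n)} .
\]

\noindent{\it Proof.} For a string $x$ of length $j-1$, put $T_x=\{t\in T:\Omega_t\in[x]\}$. Call $x$
\begin{itemize}
\item \emph{free} if $v_j$ takes two different values on $T_x$;
\item \emph{forced to $b$}, where $b\in\{0,1\}$, if $T_x$ is nonempty and $v_j=b$ throughout $T_x$;
\item \emph{idle} otherwise.
\end{itemize}
Since $\Omega_t$ increases, the sets $T_x$ with $|x|=j-1$ are disjoint intervals. For each free $x$, the interval $T_x$ contains a change of $v_j$. So at most $r_j$ strings of length $j-1$ are free.

Define a capital $M(x)$, starting with $M=1$ at the empty string. If $M(x)=2^n$, or if $x$ is idle, put $M(x0)=M(x1)=M(x)$. Otherwise:
\begin{itemize}
\item if $x$ is forced to $b$, put $M(xb)=2M(x)$ and give the other child 0;
\item if $x$ is free, put $M(x0)=M(x1)=2M(x)$.
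\end{itemize}
Each value $M(x)$ is zero or a power of two, and is at most $2^{\min(|x|,n)}$.

Let $t$ be a hit and $y$ a proper prefix of $x_t$, so that $t\in T_y$. If $y$ is forced to $b$, then $v_{|y|+1}(t)=b$ is one of the $n$ leftmost claims, and so $x_t$ continues $y$ with $b$. Thus the capital never drops along $x_t$. At each of the $n$ claimed positions, the preceding string is forced or free, and the capital doubles unless it is already $2^n$. Hence $M=2^n$ at $x_t$ and at all its extensions.

Let $A_j$ be the average of $M$ over the strings of length $j$. The only strings that make $A_j$ differ from $A_{j-1}$ are the free $x$ of length $j-1$ with $M(x)<2^n$. Each adds $2^{-(j-1)}M(x)$, and $M(x)\le2^{\min(j,n)-1}$. So for all $J$,
\[
  A_J\le 1+\sum_{j\ge1} r_j\,2^{\min(j,n)-j}.
\]
The union of the $[x_t]$ with $|x_t|\le J$ has measure at most $2^{-n}A_J$. Let $J\to\infty$, and use $\min(j,n)-j-n=-\max(j,n)$. \hfill$\square$

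\chap{bound}

{\it [Goal: Theorem 1. We build one test out of all runs of $U$. Any system that is too small puts $\Omega$ into it.]}

\medskip\noindent{\bf The case $w=0$.} This is Chaitin's theorem, and we include the short argument. On every infinite tape, stop $U$ at the first stage at which the number of standing claims exceeds the number of bits read by at least $k$. The strings $p$ read at these moments form a prefix-free set. The reals that satisfy the corresponding claims have measure at most $2^{-|p|-k}$. Their union $G_k$ is effectively open and has measure at most $2^{-k}$, so $\Omega\notin G_k$ for some $k$. A sound system without withdrawals makes only true claims. If it has size $N$, it therefore settles fewer than $N+k$ bits. Since $f(n)\le n$, this suffices.

\medskip\noindent{\bf The general case.} Now $w(j)\ge1$ for all large $j$. We may assume that $f$ is unbounded. Since $(*)$ converges, we can fix an integer
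\[
  K\ge\sum_{j\ge1}\bigl(2w(j)+1\bigr)2^{-d(j)} .
\]
Give each change of $v_j$ the weight $2^{-d(j)}$. In any run of $U$, discard the stages by which the changes made have total weight more than $K$. A system that obeys $w$ loses no stages. If $U$ halts, we let the stages continue with nothing happening.

For \emph{every} string $p$, run $U$ on a tape beginning with $p$. Let $T_p$ be the set of stages, not discarded, at which exactly $|p|$ bits have been read. This is an interval, possibly empty. The interval and its verdicts depend only on $p$, and can be generated effectively from $p$. Let $r_j(p)$ count the changes of $v_j$ within $T_p$, and put
\[
  \rho(p)=\sum_j r_j(p)\,2^{-d(j)} .
\]
For an infinite tape $z$, the sets $T_p$ with $p$ a prefix of $z$ are disjoint parts of a single run. So the values $\rho(p)$ along $z$ add up to at most $K$. Averaging over $z$ gives
\[
  \sum_p 2^{-|p|}\rho(p)\le K. \tag{2}
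\]

For $k\ge1$, let $n_k(N)$ be the least $n$ with $f(n)=N+k$. This is a strictly increasing function of $N$. Define
\[
  G_k=\bigcup_p V\bigl(T_p,\,n_k(|p|)\bigr).
\]
These sets are uniformly effectively open.

Fix $p$, and write $n=n_k(|p|)$ and $i=\max(j,n)$. Since $f$ and $d$ are nondecreasing,
\[
  2^{-i}=2^{-f(i)}2^{-d(i)}\le2^{-f(n)}2^{-d(j)}=2^{-|p|-k}\,2^{-d(j)} .
\]
Also $2^{-n}=2^{-|p|-k}2^{-d(n)}$. The Lemma now gives
\[
  \mu\bigl(V(T_p,n)\bigr)\le 2^{-k}\,2^{-|p|}\bigl(2^{-d(n)}+\rho(p)\bigr).
\]
Sum over $p$. There are $2^N$ strings of length $N$, and the numbers $n_k(N)$ are distinct and positive. With (2), we get
\[
  \mu(G_k)\le2^{-k}\Bigl(\sum_{N\ge0}2^{-d(n_k(N))}+K\Bigr)\le 2K\,2^{-k}.
\]
By fact 3(a) we can fix $k$ with $\Omega\notin G_k$.

Suppose that a sound system $p$ obeys $w$ and settles at least $n$ bits, and that $|p|\le f(n)-k$. Then $n'=n_k(|p|)$ is at most $n$. Let $J$ be the position of the $n'$th leftmost settled bit. Every sufficiently late stage $t$ has three properties:
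\begin{itemize}
\item $t\in T_p$;
\item the verdicts $v_1(t),\dots,v_J(t)$ are final;
\item $\Omega_t\in[\Omega|J]$.
\end{itemize}
By soundness such a stage is a hit for $V(T_p,n')$, with $x_t=\Omega|J$. So $\Omega\in G_k$, a contradiction. Theorem 1 follows with $c=k$. \hfill$\square$

\chap{luck}

{\it [Goal: Theorem 2. The system reads a prefix of $\Omega$, gambles that a run of zeros comes next, and spends its budget following $\Omega_t$ beyond the run. Divergence makes the gamble succeed somewhere.]}

\medskip\noindent{\bf Parameters.} Since $(*)$ diverges, $w$ is not identically zero. Since $w$ is moderate, $\sum w(j)2^{-j}$ converges, and so $f$ is unbounded. Choose $j_0\ge1$ such that, for $j\ge j_0$, we have $w(j)\ge1$ and the inequality defining moderation holds. For these $j$ put
\[
  e(j)=j+1-\lfloor\log(w(j)+1)\rfloor .
\]
Then
\[
  e(j)\le j,\qquad 2^{j-e(j)+1}\le w(j)+1,\qquad 2^{-e(j)}\ge\tfrac14\,w(j)2^{-j}. \tag{3}
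\]
Fix an integer $m\ge2$. For $\nu\ge j_0$, let $n(\nu)$ be the least $n$ with $f(n)=\nu+m$, and put
\[
  \ell(\nu)=\max\bigl(\{\nu+1\}\cup\{e(j):j_0\le j\le n(\nu)\}\bigr).
\]
The function $\ell$ is nondecreasing. It is strictly increasing on the set
\[
  Q=\{\nu\ge j_0:\ell(\nu+1)>\ell(\nu)\}.
\]
All of these are computable from $m$.

\medskip\noindent{\bf The gamble succeeds.} Let $s_\nu$ be the sum of the terms of $(*)$ whose index $i$ has $f(i)=\nu+m$. Then $\sum_\nu s_\nu=\infty$. All these indices are at least $n(\nu)$. So for $j_0\le j\le n(\nu)$, moderation and (3) give
\[
  2^{-e(j)}\ge\frac1{4C}\sum_{i\ge j}w(i)2^{-i}\ge\frac{2^{-\nu-m}s_\nu}{4C}.
\]
Therefore
\[
  2^{\nu-\ell(\nu)}\ge\min\Bigl(\frac12,\ \frac{s_\nu}{2^{m+2}C}\Bigr),
\]
and $\sum_\nu2^{\nu-\ell(\nu)}$ diverges. The $\nu$ that share a value of $\ell$ form a finite interval. Its last element is in $Q$ and contributes at least half of the sum over the interval. So the sum over $Q$ also diverges.

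For $\nu\in Q$, let $E_\nu$ be the event that bit $\nu$ is 1 and bits $\nu+1,\dots,\ell(\nu)$ are 0. Its probability is $2^{\nu-\ell(\nu)-1}$. If $\nu<\nu'$, then $E_\nu$ and $E_{\nu'}$ are incompatible when $\nu'\le\ell(\nu)$, and independent otherwise.

Take finitely many of these events, with total probability $P$. The number that occur has mean $P$ and variance at most $P$. By Chebyshev's inequality, none occurs with probability at most $1/P$. Since $P$ can be arbitrarily large, $\bigcup E_\nu$ has measure one. By fact 3(c), there is $\nu^*\in Q$ with $\Omega\in E_{\nu^*}$.

\medskip\noindent{\bf The machine.} It first reads $m$, in a self-delimiting code of length $O(\log m)$. It keeps a string $x$, initially empty, and a counter $t$ that never decreases. It then reads bits one at a time. A 0 is appended to $x$ at once. On reading a 1, it \emph{waits}, advancing $t$ until $\Omega_t\ge0.x1$, and only then appends the 1.

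During a wait, let $\nu=|x|$. If $\nu\in Q$, the \emph{window} of this wait is $[x0^{\ell(\nu)-\nu}]$. Whenever $\Omega_t$ is in the window, the machine claims the digits of $\Omega_t$ at positions $j_0,\dots,n(\nu)$. It displays nothing else.

\medskip\noindent{\bf It obeys $w$.} Fix $j\ge j_0$. A wait that makes a claim at $j$ has $\nu\in Q$ and $n(\nu)\ge j$, and so $\ell(\nu)\ge e(j)$. These waits have strictly increasing values of $\nu$ and of $\ell(\nu)$. They fall into three consecutive groups.
\begin{enumerate}
\item $\ell(\nu)<j$. The window consists of $2^{j-\ell(\nu)}$ dyadic intervals of length $2^{-j}$, and $\Omega_t$ passes through them in order.
\item $\nu<j\le\ell(\nu)$. Every claim at $j$ is 0.
\item $j\le\nu$. Every claim at $j$ is the $j$th bit of $x$, which no longer changes.
\end{enumerate}
So the sequence of claims at $j$ splits into at most
\[
  \sum_{l=e(j)}^{j-1}2^{j-l}+2=2^{j-e(j)+1}\le w(j)+1
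\]
constant stretches, by (3). There are at most $w(j)$ withdrawals.

\medskip\noindent{\bf It is sound and small.} After $m$, supply the string $\Omega|\nu^*$ followed by a 1. Each wait caused by a bit of $\Omega|\nu^*$ ends, since $x1$ is then a prefix of $\Omega$. In the last wait $x=\Omega|\nu^*$. The next bit of $\Omega$ is 0, so $\Omega<0.x1$ and this wait never ends. No further bit is read, and by fact 1 we have a program for $U$ of size $\nu^*+O(\log m)$. The implied constant does not depend on $m$.

The last window contains $\Omega$, and therefore contains $\Omega_t$ for all large $t$. So the final verdicts at $j_0,\dots,n(\nu^*)$ are the true bits of $\Omega$. No other position was ever claimed, since $n(\nu)$ increases with $\nu$.

The system is thus sound and settles $n=n(\nu^*)-j_0+1$ bits, where $f(n)\ge\nu^*+m-j_0$. So $f(n)$ exceeds its size by at least $m-O(\log m)$. Take $m$ large. \hfill$\square$

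\chap{rates}

{\it [Goal: the Corollary.]}

\medskip
The budget $w(j)=\lfloor j^a2^{\alpha j}\rfloor$ is within a factor two of $j^a2^{\alpha j}$. It is moderate because $(j+i)^a\le j^a(1+i)^a$ and $\sum_i(1+i)^a2^{(\alpha-1)i}<\infty$. For rational $\beta\ge1$ put
\[
  h(n)=(1-\alpha)n-(a+1)\log n-\beta\log\log n .
\]
The increments of $h$ eventually lie in $[0,1]$. So there is a rate $f=h+O(1)$: increase $f$ by one whenever it lies below a rational approximation to $h$ with error less than one. Up to constant factors, the $j$th term of $(*)$ is $1/(j\log^\beta j)$.

If $\beta>1$, Theorem 1 gives $N\ge h(n)-O(1)$ for a sound system of size at most $N$ that settles $n$ bits. Hence $n=O(N)$. Substituting this in the logarithms gives the upper bound.

If $\beta=1$, Theorem 2 gives sound systems for which $h(n)-N$ is arbitrarily large, where $N$ is the size. Their sizes are unbounded, since each $B_w(N)$ is finite. They have $n\ge N$, so
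\[
  (1-\alpha)n-N-(a+1)\log N-\log\log N
\]
is unbounded too. Inequality (1) supplies the lower bound for all $N$. A constant budget $w\ge1$ is moderate, and gives the series for $w=1$ multiplied by a constant. \hfill$\square$

\chap{threshold}

{\it [Goal: Theorem 3.]}

\medskip\noindent{\bf Convergence.} Fix a system that obeys $w$, and define free strings as in {\tt count}, with $T$ the set of all stages. The free strings form an r.e.\ set. At most $2w(j)+1$ of them have length $j-1$, so the sum of their measures is finite. By fact 3(b), only finitely many prefixes of $\Omega$ are free.

Consider this partial computable prediction rule. Given $x$ of length $j-1$, search for the first $t$ with $\Omega_t\in[x]$ and answer $v_j(t)$. The answer ``?'' means that no prediction is made. For $x=\Omega|(j-1)$, the set $T_x$ contains all late stages. So the rule is defined on every prefix of $\Omega$, and for all large $j$ it returns the final verdict on bit $j$.

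Fix a rational $\varepsilon>0$. Apply the rule to the successive prefixes of a real. Let $D_n$ be the set of reals for which it gets as far as $n$ predictions, and the number of correct ones among the first $n$ differs from $n/2$ by more than $\varepsilon n$. These sets are uniformly effectively open.

Each prediction depends only on earlier bits. So successes and failures are fair coin tosses, which we may continue with fresh tosses if the predictions run out. By Hoeffding's inequality, $\mu(D_n)\le2\exp(-2\varepsilon^2n)$. By fact 3(b), $\Omega$ lies in only finitely many $D_n$. Hence, if the system settles infinitely many bits, the proportion that are correct tends to $1/2$, and the system is not sound.

\medskip\noindent{\bf Divergence.} Cut the positive integers into consecutive finite blocks, each with $\sum w(j)2^{-j}\ge1$. Deal the blocks out to disjoint, uniformly computable sets $J_1,J_2,\dots$, infinitely many to each. Run one worker for each $J_i$, in parallel.

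A worker has its own counter $t$, and takes the positions $j\in J_i$ in order. At position $j$ it does the following $w(j)$ times: claim the $j$th digit of $\Omega_t$, advance $t$ until that digit changes, and display $(j,?)$. This obeys $w$.

If the worker finishes position $j$, then $\Omega_t$ has meanwhile crossed at least $w(j)$ multiples of $2^{-j}$. It has therefore risen by at least $(w(j)-1)2^{-j}$. These amounts have an infinite sum over $J_i$, while $\Omega_t<1$. So each worker eventually makes a claim about a digit that never changes again, and that claim is true. All its other claims are withdrawn. Together the workers form a sound system that settles infinitely many bits. \hfill$\square$

\part{The Software}

Here are the two constructions in pseudocode. The proofs above establish their behavior; they have not been run.

\chap{luck.alg}

\begin{verbatim}
read m
x := empty string;  t := 0
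repeat forever
    b := read-bit
    if b = 1 then
        nu := length of x
        while Omega(t) < 0.x1 do
            if nu is in Q and Omega(t) begins with
               x followed by l(nu) - nu zeros then
                for j from j0 to n(nu) do
                    display (j, digit j of Omega(t))
            t := t + 1
    x := x followed by b
\end{verbatim}

\chap{threshold.alg}

\begin{verbatim}
for i = 1, 2, 3, ... in parallel, each with its own t
    t := 0
    for each j in J(i), in increasing order
        repeat w(j) times
            b := digit j of Omega(t)
            display (j, b)
            while digit j of Omega(t) = b do t := t + 1
            display (j, ?)
\end{verbatim}

\end{document}
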